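\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\res}{\upharpoonright}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\nx}{next}

\begin{document}

\title[Entangled sets and Cicho\'n's diagram]{Entangled sets of reals\\ and Cicho\'n's diagram}
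\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E05, 03E17, Secondary 03E35, 05D10, 06A05}
\keywords{entangled sets, Cicho\'n's diagram, bounding number, evasion number, random reals}

\begin{abstract}
Entangled sets of reals exist under $\mathsf{CH}$ and are ruled out by $\mathsf{MA}(\aleph_1)$. We determine where the dividing line falls in Cicho\'n's diagram, by proving the following:
\begin{enumerate}
\item If $\bb=\aleph_1$, then there is an entangled set of reals.
\item The same conclusion follows from $\ee=\aleph_1$. Hence it follows from $\add(\M)=\aleph_1$.
\item It is consistent that $\cov(\N)=\aleph_1$ and there is no entangled set of reals.
\end{enumerate}
Thus, for a cardinal $\mathfrak x$ of the diagram, the equality $\mathfrak x=\aleph_1$ provably yields an entangled set exactly when $\mathfrak x$ is neither $\add(\N)$ nor $\cov(\N)$.
\end{abstract}

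\maketitle

\section{Introduction}

Baumgartner \cite{Bau73} showed that Cantor's theorem on countable dense linear orders can consistently be extended to $\aleph_1$-dense sets of reals. Abraham and Shelah \cite{AS81} isolated a strong obstruction to this extension. An uncountable set $X\subseteq\mathbb R$ is \emph{entangled} if, in every uncountable family of pairwise disjoint injective $m$-tuples from $X$, one can find two tuples whose coordinates compare in any prescribed way (see Definition~\ref{def:ent}). Entangled sets have become a standard source of counterexamples about chain conditions, partition relations and Boolean algebras \cite{Tod85,BS85}.

There are no entangled sets under $\mathsf{MA}(\aleph_1)$ \cite{AS81} or under the Open Graph Axiom \cite{Tod89}. They do exist under $\mathsf{CH}$, and more generally when the continuum has cofinality $\omega_1$ \cite{Tod85,BS85}. They also exist after adding a Cohen or a random real \cite{Tod89}. Recently, Carroy, Levine and Notaro \cite{CLN25} refined the classical diagonalization to build entangled sets with additional properties. They work under $\mathsf{CH}$, or at the level of the continuum under hypotheses on cardinal characteristics, and they ask whether those hypotheses are needed. Cruz \cite{Cru25} obtained two of their theorems from a capturing principle for construction schemes.

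These results lead to a more basic question:
\begin{center}
\emph{Which cardinal characteristics produce an entangled set\\ when they are equal to $\aleph_1$?}
\end{center}
The closest earlier results concern weaker objects. Todor\v{c}evi\'c's analysis of unbounded families \cite{Tod89} shows that, if $\bb=\aleph_1$, one can realize the pattern in which all coordinates increase. This is enough to refute Baumgartner's axiom, but it does not give the other patterns. Moore \cite{Moo00} associated continuous colorings without large homogeneous sets to several characteristics. Geschke \cite{Ges06} proved that the open coloring axiom of \cite{ARS85} makes every cardinal in Cicho\'n's diagram larger than $\aleph_1$. To our knowledge, it was not known whether an entangled set can be obtained from $\bb=\aleph_1$, or even from a nonmeager or a nonnull set of size $\aleph_1$.

We answer the question for all of Cicho\'n's diagram. Our main results are the following, where $\ee$ is Blass's evasion number.

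\begin{maintheorem}\label{thm:1}
If $\bb=\aleph_1$, then there is an entangled set of reals.
\end{maintheorem}

\begin{maintheorem}\label{thm:2}
If $\min\{\bb,\ee\}=\aleph_1$, then there is an entangled set of reals. In particular, there is one if $\add(\M)=\aleph_1$.
\end{maintheorem}

So an entangled set exists as soon as some union of $\aleph_1$ meager sets is nonmeager. It follows that, to get rid of all entangled sets over a model of $\mathsf{CH}$ while preserving $\omega_1$, one has to add both Cohen reals and dominating reals. Random reals, on the other hand, can be avoided.

\begin{maintheorem}\label{thm:3}
Assume $\mathsf{GCH}$. Then there is a ccc forcing extension in which $\cov(\N)=\aleph_1$ and there is no entangled set of reals.
\end{maintheorem}

We have $\add(\N)\le\cov(\N)$, and the other eight cardinals of the diagram are at least $\add(\M)$. Theorems~\ref{thm:2} and~\ref{thm:3} therefore give the classification.

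\begin{maintheorem}\label{thm:4}
Suppose that $\mathsf{ZFC}$ is consistent, and let $\mathfrak x$ be one of the ten cardinal characteristics in Cicho\'n's diagram. Then $\mathsf{ZFC}+{}$``$\mathfrak x=\aleph_1$'' proves that there is an entangled set of reals if and only if $\mathfrak x$ is neither $\add(\N)$ nor $\cov(\N)$.
\end{maintheorem}

Under the hypotheses of Theorems~\ref{thm:1} and~\ref{thm:2} the continuum may be large, so we cannot diagonalize against all possible counterexamples. Instead, our $\alpha$-th real displays at each time a finite list of data attached to ordinals $\xi\le\alpha$. The lists come from a variant of Todor\v{c}evi\'c's function $\rho$ \cite{Tod07}. Letting each real carry data from all earlier stages is a known device, used for instance in \cite{Guz17}. The main new step is in Theorem~\ref{thm:1}, where unboundedness is applied twice. The first application produces limit points whose lists have stopped growing. The second, after pressing down, compares two such limit points. Theorem~\ref{thm:3} rests on a finite Ramsey theorem for covers by small sets, together with a dichotomy that selects which pattern to omit.

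Section~\ref{sec:prel} contains the definitions and the construction of the lists. Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Sections~\ref{sec:b} and~\ref{sec:e}. Section~\ref{sec:fin} is devoted to the finite Ramsey theorem, and Section~\ref{sec:force} to Theorem~\ref{thm:3}. Two questions that we leave open are stated where they arise.

\subsection*{Notation}
We follow \cite{BJ95} for cardinal characteristics and forcing. The meager and null ideals are $\M$ and $\N$. A natural number is identified with the set of its predecessors, and positions in a finite list are counted from $0$. Two tuples are \emph{disjoint} if their ranges are. If $a$ is a tuple of ordinals, then $a_*$ is its least entry. Products of linear orders are ordered lexicographically.

\section{Preliminaries}\label{sec:prel}

A \emph{type} of length $m$ is an element of $\{-1,1\}^m$. Let $a,b$ be $m$-tuples from a linear order, with $a_i\ne b_i$ for all $i<m$. We define the type $\tp(a,b)$ by letting its $i$-th entry be $1$ if $a_i>b_i$ and $-1$ if $a_i<b_i$. We say that $a$ and $b$ \emph{realize} $t$ if $\tp(a,b)$ is defined and equals $t$ or $-t$.

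\begin{definition}[\cite{AS81}]\label{def:ent}
An uncountable set $X\subseteq\mathbb R$ is \emph{$m$-entangled} if, for every type $t$ of length $m$, every uncountable family of pairwise disjoint injective $m$-tuples from $X$ has two members that realize $t$. It is \emph{entangled} if it is $m$-entangled for all $m\geq 1$.
\end{definition}

Uncountable subsets of an entangled set are entangled. It is convenient to index our sets by $\omega_1$. By an \emph{$m$-family} we mean an uncountable set of pairwise disjoint injective $m$-tuples of countable ordinals. Given $\langle x_\alpha\mid\alpha<\omega_1\rangle$ and such a tuple $a$, we write $x_a$ for $\langle x_{a_i}\mid i<m\rangle$.

\begin{lemma}\label{lem:seq}
Let $L=\prod_{n<\omega}K_n$, where the $K_n$ are finite linear orders, and let $x_\alpha\in L$ for $\alpha<\omega_1$. Suppose that for every $m\ge 1$, every $m$-family $\A$ and every type $t$ of length $m$ there are $a,b\in\A$ such that $x_a$ and $x_b$ realize $t$. Then there is an entangled set of reals.
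\end{lemma}
\begin{proof}
The order $L$ embeds into $\mathbb R$. By the case $m=1$, the map $\alpha\mapsto x_\alpha$ is countable-to-one, so its range is uncountable. Choosing one index for each point of the range, we see that the image of the range in $\mathbb R$ is entangled.
\end{proof}

Fix distinct $r_\alpha\in{}^\omega2$ for $\alpha<\omega_1$. Let $\mathcal E$ be the countable set of continuous functions from ${}^\omega2$ to $\{-1,1\}$. Given an $m$-family $\A$ and a type $t$ of length $m$, we can pass to an uncountable subfamily and find $E\in\mathcal E$ such that
\begin{equation}\label{eq:read}
E(r_{a_i})=t_i\qquad\text{for all }a\in\A\text{ and }i<m.
\end{equation}

A \emph{predictor} consists of an infinite set $D\subseteq\omega$ and functions $\pi_n\colon{}^n\omega\to\omega$ for $n\in D$. It \emph{predicts} $g\in{}^\omega\omega$ if $g(n)=\pi_n(g\res n)$ for all but finitely many $n\in D$. The \emph{evasion number} $\ee$ is the least size of a family of functions that no single predictor predicts \cite{Bla94}. We use two known facts: $\add(\M)=\min\{\bb,\cov(\M)\}$ (see \cite{BJ95}), and Kada's theorem that $\ee\le\cov(\M)$ \cite{Kad98}. Together they give
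\begin{equation}\label{eq:addM}
\aleph_1\le\min\{\bb,\ee\}\le\add(\M).
\end{equation}

The sets in the next lemma are a version of the sets $\{\beta\le\alpha\mid\rho(\beta,\alpha)\le n\}$ of \cite{Tod07}. We include the short construction.

\begin{lemma}\label{lem:lists}
Let $\langle c_\alpha\mid\alpha<\omega_1\rangle$ be subsets of $\omega$ with $c_\alpha\subseteq^*c_\beta$ for $\beta<\alpha$. There are finite sets $F_n(\alpha)$, for $n<\omega$ and $\alpha<\omega_1$, such that:
\begin{enumerate}[label={\upshape(F\arabic*)}]
\item $\alpha\in F_n(\alpha)\subseteq F_{n+1}(\alpha)$ and $\bigcup_nF_n(\alpha)=\alpha+1$.
\item If $\beta\in F_n(\alpha)$, then $F_n(\beta)=F_n(\alpha)\cap(\beta+1)$.
\item $|F_n(\alpha)|\le n+1$, and $n-|F_n(\alpha)|\to\infty$ as $n\to\infty$.
\item If $\beta\in F_n(\alpha)$, then $c_\alpha\setminus n\subseteq c_\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F_n(0)=\{0\}$. Given $\alpha>0$, choose $\alpha_0\le\alpha_1\le\cdots$ with $\sup_i(\alpha_i+1)=\alpha$. By the induction hypothesis there are $n_0<n_1<\cdots$ such that
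\begin{itemize}
\item $c_\alpha\setminus n_i\subseteq c_{\alpha_i}$,
\item $|F_n(\alpha_i)|\le n-i-1$ for all $n\ge n_i$,
\item $\alpha_i\in F_{n_{i+1}}(\alpha_{i+1})$.
\end{itemize}
Put $F_n(\alpha)=\{\alpha\}$ for $n<n_0$, and $F_n(\alpha)=F_n(\alpha_i)\cup\{\alpha\}$ for $n_i\le n<n_{i+1}$. By the third requirement and (F2) below $\alpha$, we have $F_n(\alpha_i)\subseteq F_n(\alpha)$ for all $n\ge n_i$. This gives (F1). Clause (F2) is inherited from the $\alpha_i$. Clauses (F3) and (F4) follow from the second and the first requirement, respectively.
\end{proof}

When no sets $c_\alpha$ are mentioned, we apply the lemma with $c_\alpha=\omega$.

\section{Entangled sets from an unbounded family}\label{sec:b}

In this section we prove Theorem~\ref{thm:1}. For an infinite $c\subseteq\omega$, let $\nx(c,j)=\min(c\setminus j)$. The following lemma is standard.

\begin{lemma}\label{lem:tower}
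If $\bb=\aleph_1$, then there is a $\subseteq^*$-decreasing sequence $\langle c_\alpha\mid\alpha<\omega_1\rangle$ of infinite subsets of $\omega$ with the following property: for every uncountable $A\subseteq\omega_1$ and every $j_0$, there is $j\ge j_0$ such that $\{\nx(c_\alpha,j)\mid\alpha\in A\}$ is infinite.
\end{lemma}
\begin{proof}
Let $\{f_\beta\mid\beta<\omega_1\}$ be unbounded. Choose $c_\alpha$ almost contained in all the earlier sets, and so thin that its increasing enumeration eventually dominates $f_\beta$ for each $\beta\le\alpha$.

Suppose that $\nx(c_\alpha,j)\le g(j)$ for all $\alpha\in A$ and $j\ge j_0$, and let $j_{i+1}=g(j_i)+1$. For $\alpha\in A$, the set $c_\alpha$ meets every interval $[j_i,j_{i+1})$, so its $i$-th element is below $j_{i+1}$. As $A$ is cofinal in $\omega_1$, the function $i\mapsto j_{i+1}$ eventually dominates every $f_\beta$, a contradiction.
\end{proof}

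\begin{theorem}\label{thm:b}
If $\bb=\aleph_1$, then there is an entangled set of reals.
\end{theorem}
\begin{proof}
Fix sets $c_\alpha$ as in Lemma~\ref{lem:tower}, and the corresponding sets $F_n(\alpha)$ from Lemma~\ref{lem:lists}. Fix also a sequence $\langle E_\xi\mid\xi<\omega_1\rangle$ in which every member of $\mathcal E$ appears stationarily often. Let
\[
\ell_\alpha(k)=\max\big(\{0\}\cup(c_\alpha\cap(k+1))\big).
\]
Thus $\ell_\alpha(k)\le k$, and $\ell_\alpha$ is nondecreasing and tends to infinity.

Let $L=\prod_{k<\omega}\{-1,0,1\}^{k+1}$. We also give $L$ the product topology, in which it is compact and metrizable. We define $x_\alpha\in L$ as follows. Given $k$, let $\xi_0<\dots<\xi_{d-1}$ enumerate $F_{\ell_\alpha(k)}(\alpha)$, so that $d\le k+1$ by (F3). For $p\le k$, put
\[
x_\alpha(k)(p)=\begin{cases}E_{\xi_p}(r_\alpha)&\text{if }p<d\text{ and }k\in c_{\xi_p},\\ 0&\text{otherwise.}\end{cases}
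\]
Note that the list $\xi_0,\dots,\xi_{d-1}$ is updated only at times $k\in c_\alpha$.

We verify the hypothesis of Lemma~\ref{lem:seq}. Fix an $m$-family $\A$ and a type $t$. We may assume that some $E$ satisfies \eqref{eq:read}. Let $S$ be the stationary set $\{\delta\mid E_\delta=E\}$, and let $T$ be the closure of $\{x_a\mid a\in\A\}$ in $L^m$. The key point is that, for every $\delta\in S$, the set $T$ contains a tuple whose lists contain $\delta$ and are never updated after some time.

\begin{claim}\label{claim:freeze}
For each $\delta\in S$ there are $w\in T$, a number $j$, numbers $\ell_i<j$, and functions $e_i\colon F_{\ell_i}(\delta)\cap\delta\to\{-1,1\}$, for $i<m$, with the following property. Let $i<m$ and $k\ge j$, and let $\eta_0<\dots<\eta_{q-1}$ enumerate the domain of $e_i$. Then:
\begin{enumerate}[label={\upshape(\alph*)}]
\item For $p<q$, the entry $w_i(k)(p)$ is $e_i(\eta_p)$ if $k\in c_{\eta_p}$, and $0$ otherwise.
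\item If $k\in c_\delta$, then $w_i(k)(q)=t_i$.
\item If $k\notin c_\delta$, then $w_i(k)(p)=0$ for all $p\ge q$.
\end{enumerate}
\end{claim}
\begin{proof}
For each $a\in\A$ with $a_*>\delta$ there is $j_0$ such that
\[
\delta\in F_{\ell_{a_i}(j_0)}(a_i)\quad\text{and}\quad c_{a_i}\setminus j_0\subseteq c_{a_*}\qquad\text{for all }i<m.
\]
A single $j_0$ works for uncountably many $a$. The ordinals $a_*$ are distinct, so by Lemma~\ref{lem:tower} there are $j>j_0$ and a sequence $\langle a^s\mid s<\omega\rangle$ of these tuples with $\nx(c_{a^s_*},j)\to\infty$. Passing to a subsequence, we may assume that:
\begin{itemize}
\item $\ell_{a^s_i}(j-1)$ has a value $\ell_i$ independent of $s$;
\item for $\eta\in F_{\ell_i}(\delta)\cap\delta$, the sign $E_\eta(r_{a^s_i})$ has a value $e_i(\eta)$ independent of $s$;
\item the tuples $x_{a^s}$ converge to some $w\in T$.
\end{itemize}

Fix $i<m$ and $k\ge j$. Take $s$ so large that $\nx(c_{a^s_*},j)>k$ and $x_\alpha(k)=w_i(k)$, where $\alpha=a^s_i$. Then $c_\alpha$ misses $[j,k]$, so $\ell_\alpha(k)=\ell_i$. Since $j-1\ge j_0$, we have $\delta\in F_{\ell_i}(\alpha)$. By (F2), the increasing enumeration of $F_{\ell_i}(\alpha)$ begins with $\eta_0,\dots,\eta_{q-1},\delta$. This gives (a). It also gives (b), because $E_\delta(r_\alpha)=t_i$.

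Finally, if $\xi\in F_{\ell_i}(\alpha)$ and $\xi\ge\delta$, then $\delta\in F_{\ell_i}(\xi)$ by (F2). So $c_\xi\setminus\ell_i\subseteq c_\delta$ by (F4). As $k>\ell_i$, this proves (c).
\end{proof}

For each $\delta\in S$ fix objects as in the claim, and write $w^\delta$ for the tuple $w$. The domains of the $e_i$ are finite subsets of $\delta$. By Fodor's lemma there is a stationary $S'\subseteq S$ on which $j$, the $\ell_i$ and the $e_i$ are constant.

We now apply Lemma~\ref{lem:tower} a second time, to $S'$. It gives $j'\ge j$ such that $\nx(c_\delta,j')$ takes infinitely many values for $\delta\in S'$. There are only finitely many possibilities for $\langle w^\delta_i\res j'\mid i<m\rangle$. Hence there are $\delta,\delta'\in S'$ such that $w^\delta_i\res j'=w^{\delta'}_i\res j'$ for all $i<m$, and
\[
k:=\nx(c_\delta,j')<\nx(c_{\delta'},j').
\]
Fix $i<m$, and let $q$ be the size of the domain of $e_i$. No number in $[j',k)$ belongs to $c_\delta$ or to $c_{\delta'}$, so (a) and (c) give $w^\delta_i\res k=w^{\delta'}_i\res k$. By (a), the words $w^\delta_i(k)$ and $w^{\delta'}_i(k)$ agree in their first $q$ entries. By (b) and (c), their next entries are $t_i$ and $0$, respectively.

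Since $w^\delta,w^{\delta'}\in T$, there are $a,b\in\A$ with $x_{a_i}\res(k+1)=w^\delta_i\res(k+1)$ and $x_{b_i}\res(k+1)=w^{\delta'}_i\res(k+1)$ for all $i<m$. Then $\tp(x_a,x_b)=t$.
\end{proof}

The proof uses the fact that every $\alpha<\omega_1$ is an increasing union of finite sets, so it does not apply when $\bb>\aleph_1$. Recall that \emph{$\kappa$-entangled} sets are defined by replacing ``uncountable'' with ``of size $\kappa$'' in Definition~\ref{def:ent}.

\begin{question}
Does $\mathsf{ZFC}$ prove that there is a $\bb$-entangled set of reals?
\end{question}

\section{Entangled sets from an evading family}\label{sec:e}

By Theorem~\ref{thm:1} and \eqref{eq:addM}, in order to prove Theorem~\ref{thm:2} it remains to treat the case $\ee=\aleph_1<\bb$. We first put this hypothesis in a convenient form, by a familiar coding argument.

\begin{lemma}\label{lem:evade}
Assume $\ee=\aleph_1<\bb$. There are a function $R\colon\omega\to\omega\setminus1$ and functions $h_\xi\in\prod_jR(j)$, for $\xi<\omega_1$, with the following property. Let $\langle I_n\mid n<\omega\rangle$ be a partition of $\omega$ into nonempty finite intervals, let $D\subseteq\omega$ be infinite, and let $S_n\subseteq{}^{I_n}\omega$ satisfy $|S_n|\le|I_n|$ for $n\in D$. Then there is $\xi$ such that $h_\xi\res I_n\notin S_n$ for infinitely many $n\in D$.
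\end{lemma}
\begin{proof}
Let $\{g_\xi\mid\xi<\omega_1\}$ witness $\ee=\aleph_1$. As $\bb>\aleph_1$, there is $R$ such that every $g_\xi$ has a finite modification $h_\xi\in\prod_jR(j)$. Suppose that the conclusion fails for some $I_n$, $D$ and $S_n$. Then each $g_\xi$ satisfies $g_\xi\res I_n\in S_n$ for all but finitely many $n\in D$.

Since $|S_n|\le|I_n|$, fewer than $|I_n|$ points of $I_n$ occur as the place of first difference of two members of $S_n$. Let $j_n\in I_n$ be a point that does not occur. For $s\in{}^{j_n}\omega$, let $\pi_{j_n}(s)$ be the common value $v(j_n)$ of all $v\in S_n$ that agree with $s$ on $I_n\cap j_n$, or $0$ if there is no such $v$. This defines a predictor on $\{j_n\mid n\in D\}$ that predicts every $g_\xi$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:e}
If $\ee=\aleph_1<\bb$, then there is an entangled set of reals.
\end{theorem}
\begin{proof}
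Fix $R$ and the $h_\xi$ from Lemma~\ref{lem:evade}, and sets $F_n(\alpha)$ from Lemma~\ref{lem:lists}. Let $\langle E_n\mid n<\omega\rangle$ list every member of $\mathcal E$ infinitely often. By recursion on $n$ we define consecutive intervals $I_n$, numbers $P_n$ and $N_n$, and finite linear orders $K_n$:
\begin{gather*}
P_n=\prod_{k<n}|K_k|,\qquad |I_n|=(n+1)^2P_n^{\,n},\\
N_n=\prod_{j\in I_n}R(j),\qquad K_n=\{-N_n,\dots,N_n\}^{n+1}.
\end{gather*}
Number the functions in $\prod_{j\in I_n}R(j)$ by $1,\dots,N_n$, and let $v_\xi(n)$ be the number of $h_\xi\res I_n$. Define $x_\alpha\in\prod_nK_n$ by letting $x_\alpha(n)$ be the word
\[
\big\langle E_n(r_\alpha)\cdot v_\xi(n)\mid\xi\in F_n(\alpha)\big\rangle,
\]
listed in increasing order of $\xi$ and padded with zeros to length $n+1$.

Towards a contradiction with the aim of applying Lemma~\ref{lem:seq}, suppose that $\A$ is an $m$-family, $t$ is a type, and $x_a,x_b$ do not realize $t$ for any $a,b\in\A$. Shrinking $\A$, we find $E$ satisfying \eqref{eq:read}, and $n_0\ge m$ such that $a_*\in F_{n_0}(a_i)$ for all $a\in\A$ and $i<m$. Let $D=\{n\ge n_0\mid E_n=E\}$.

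Fix $n\in D$. For $a\in\A$, let $u_a=\langle v_\xi(n)\mid\xi\in F_n(a_*)\rangle$. By (F2), the word $x_{a_i}(n)$ begins with $t_i\cdot u_a$ for every $i<m$. Suppose that $u_a$ and $u_b$ have the same length and that $x_{a_i}\res n=x_{b_i}\res n$ for all $i<m$. Then $u_a=u_b$. Indeed, if $u_a$ were lexicographically larger than $u_b$ we would have $\tp(x_a,x_b)=t$, and symmetrically.

Hence there are at most $(n+1)P_n^{\,m}$ different words $u_a$, each of length at most $n+1$. So the set
\[
S_n=\{h_\xi\res I_n\mid\xi\in F_n(a_*)\text{ for some }a\in\A\}
\]
has size at most $(n+1)^2P_n^{\,m}\le|I_n|$.

Every $\xi<\omega_1$ lies below some $a_*$. By (F1), it follows that $h_\xi\res I_n\in S_n$ for all but finitely many $n\in D$. This contradicts Lemma~\ref{lem:evade}. So Lemma~\ref{lem:seq} applies, and there is an entangled set.
\end{proof}

\section{A Ramsey theorem for covers}\label{sec:fin}

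The forcing of the next section keeps $\cov(\N)$ small by finding compatible conditions that together cover a finite probability space with small sets. Compatibility will be decided by finitely many linear orders. This section provides the finite structures that we need.

A \emph{system} is a nonempty finite set $R$ together with a finite family $\langle J_u\mid u\in U\rangle$ of subsets of $R$. Its \emph{mesh} is $\max_u|J_u|/|R|$. A set $B\subseteq U$ \emph{covers} if $\bigcup_{u\in B}J_u=R$. Given several linear orders on a set, we call a subset \emph{monotone} if, on this subset, any two of the orders are either equal or reverse to each other.

\begin{definition}\label{def:rich}
Given a system and $d,r\ge1$, we define families $\RR^{d,r}_j$ of subsets of $U$ by recursion on $j$.
\begin{itemize}
\item $B\in\RR^{d,r}_0$ if $B$ contains $r$ pairwise disjoint sets, each of which covers.
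\item $B\in\RR^{d,r}_{j+1}$ if, for any $d$ linear orders on $B$ and any partition of $B$ into at most $d$ pieces, some piece contains a monotone member of $\RR^{d,r}_j$.
\end{itemize}
\end{definition}

By induction, each $\RR^{d,r}_j$ is closed under supersets. Hence $\RR^{d,r}_{j+1}\subseteq\RR^{d,r}_j$.

We will use concentration of measure, a well-known source of approximate Ramsey theorems \cite{GM83}. McDiarmid's inequality \cite{McD89} says the following. Let $\mu$ be a product probability measure on $\{0,1\}^N$, and suppose that $\varphi$ changes by at most $1$ when one coordinate is changed. Then, for $s\ge0$, each of the events $\varphi\ge\mathbb E\varphi+s$ and $\varphi\le\mathbb E\varphi-s$ has measure at most $e^{-2s^2/N}$.

Let $\varphi$ be the Hamming distance to a set $\mathcal S$ with $\mu(\mathcal S)\ge\eta>0$. The second bound gives $\mathbb E\varphi\le\sqrt{N\ln(1/\eta)/2}$. The first bound then gives
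\begin{equation}\label{eq:conc}
\mu\{Z\mid\operatorname{dist}(Z,\mathcal S)>\tau N\}\le e^{-\tau^2N}
\end{equation}
for each $\tau>0$, provided that $N$ is large enough in terms of $\eta$ and $\tau$ alone.

\begin{proposition}\label{prop:fin}
For all $d,r\ge1$, $j\ge0$ and $0<\varepsilon<1$, there is a system $\langle J_u\mid u\in U\rangle$ of mesh at most $\varepsilon$ such that $U\in\RR^{d,r}_j$.
\end{proposition}
\begin{proof}
Fix $d$. We argue by induction on $j$, for all $r$ and $\varepsilon$ simultaneously. For $j=0$, take $|R|\ge1/\varepsilon$ and list every singleton $r$ times.

For the step from $j$ to $j+1$, let $\langle J'_i\mid i\in U'\rangle$ be a system on a set $R'$, of mesh at most $\varepsilon/3$, with $U'\in\RR^{d,2r}_j$. We may assume that $U'=\{1,\dots,k\}$. Enlarging the sets $J'_i$, we may also assume that they all have the same size $\theta|R'|$, where $0<\theta\le\varepsilon/3$.

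Let $R$ be a set of size $N$, where $N$ is large in terms of $d$, $k$ and $\theta$. Put
\[
U=\{(Y,Z)\mid Y,Z\subseteq R,\ |Y|\le\theta N,\ |Z|\le2\theta N\},\qquad J_{(Y,Z)}=Y\cup Z.
\]
This system has mesh at most $\varepsilon$. The parts $Z$ will imitate the old system up to small errors, and the parts $Y$ will repair these errors.

Let $\mu$ be the distribution of a random subset of $R$ that contains each point independently with probability $\theta$. For $0<\lambda\le1$, call $C\subseteq U$ \emph{$\lambda$-large} if for every $Y\subseteq R$ with $|Y|\le\lambda\theta N$ there is $Y'\supseteq Y$ such that
\[
\mu\{Z\mid(Y',Z)\in C\}\ge\lambda/2.
\]
A $\lambda$-large set is $\lambda'$-large for all $\lambda'\le\lambda$. By Markov's inequality, $U$ is $1$-large. A singleton is not $\lambda$-large if $(1-\theta)^N<\lambda/2$. Moreover,
\begin{equation}\label{eq:part}
\text{if $C_1\cup\dots\cup C_l$ is $\lambda$-large, then some $C_i$ is $(\lambda/l)$-large.}
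\end{equation}
Indeed, if $Y_i$ witnesses that $C_i$ is not $(\lambda/l)$-large for each $i$, then $\bigcup_iY_i$ witnesses that $\bigcup_iC_i$ is not $\lambda$-large.

Let $K$ be so large that every coloring of the pairs from a $K$-element set with $2^d$ colors has a homogeneous set of size $k$. Let $\lambda=3^{-(d+1)K}/d$, and take $N$ so large that no singleton is $\lambda$-large. Now fix $d$ linear orders on $U$ and a partition of $U$ into at most $d$ pieces.

\begin{claim}\label{claim:cells}
One piece contains pairwise disjoint $\lambda$-large sets $C_1,\dots,C_k$ such that, in each of the $d$ orders, either $C_1<\dots<C_k$ or $C_1>\dots>C_k$.
\end{claim}
\begin{proof}
Suppose that $C$ is $3\lambda'$-large, where $\lambda'\ge\lambda$, and consider one of the orders. Let $C^-$ be the shortest $\lambda'$-large initial segment of $C$, and let $C^+=C\setminus C^-$. Neither $C^-\setminus\{\max C^-\}$ nor $\{\max C^-\}$ is $\lambda'$-large, so $C^+$ is $\lambda'$-large by \eqref{eq:part}. We call this operation \emph{halving}. If two disjoint sets $C,D$ are halved in the same order and, say, $\max C^-<\max D^-$, then $C^-<D^+$. Thus one halving of each set suffices to separate them in that order.

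By \eqref{eq:part}, some piece is $(1/d)$-large. Halving $K-1$ times, we split it into $K$ disjoint sets. Next, for each order and each pair of these sets in turn, we shrink the two sets so as to separate them. No set undergoes more than $(d+1)K$ halvings, so the final sets are $\lambda$-large. Index them by $K$, color a pair $i<i'$ by the set of orders in which the $i$-th set precedes the $i'$-th, and take a homogeneous set of size $k$.
\end{proof}

\begin{claim}\label{claim:repair}
There are $(Y_i,Z_i)\in C_i$, for $1\le i\le k$, and a function $f\colon R\to R'$ such that $f^{-1}[J'_i]\subseteq Z_i\cup Y_{i'}$ whenever $i<i'$.
\end{claim}
\begin{proof}
Let $H(\sigma)=-\sigma\ln\sigma-(1-\sigma)\ln(1-\sigma)$, with $H(0)=0$. For $\sigma\le1/2$, at most $e^{H(\sigma)N}$ subsets of $R$ have size at most $\sigma N$. Put $\tau_k=\lambda\theta/k$. Going downwards, choose $0<\tau_i\le\tau_{i+1}$ with $H(k\tau_i)<\tau_{i+1}^2/2$. The numbers $\sigma_i=\sum_{l<i}\tau_l$ then satisfy $\sigma_i\le\lambda\theta$ and $H(\sigma_i)<\tau_i^2/2$. None of these choices depends on $N$.

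For each $i$ and each $Y\subseteq R$ with $|Y|\le\sigma_iN$, use the largeness of $C_i$ to fix $Y^{(i)}\supseteq Y$ such that
\[
\mathcal S_{i,Y}=\{Z\mid(Y^{(i)},Z)\in C_i\}
\]
has measure at least $\lambda/2$. Choose $f\colon R\to R'$ uniformly at random. Each set $T_i=f^{-1}[J'_i]$ has distribution $\mu$. By \eqref{eq:conc}, the probability that $\operatorname{dist}(T_i,\mathcal S_{i,Y})>\tau_iN$ for some such $i$ and $Y$ is at most
\[
\sum_{i=1}^ke^{H(\sigma_i)N}e^{-\tau_i^2N}\le\sum_{i=1}^ke^{-\tau_i^2N/2}.
\]
This is less than $1$ for large $N$. Fix an $f$ for which this event does not occur.

We choose $(Y_i,Z_i)$ by recursion on $i$, so that $|T_i\setminus Z_i|\le\tau_iN$. The set $Y=\bigcup_{l<i}(T_l\setminus Z_l)$ has size at most $\sigma_iN$. Let $Y_i=Y^{(i)}$, and pick $Z_i\in\mathcal S_{i,Y}$ at distance at most $\tau_iN$ from $T_i$. These pairs are as required.
\end{proof}

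Define $\phi\colon U'\to U$ by $\phi(i)=(Y_i,Z_i)$. By Claim~\ref{claim:cells}, the map $\phi$ is injective, and its range is monotone and contained in one piece.

Suppose that $B_0,B_1\subseteq U'$ are disjoint and both cover. We check that $\phi[B_0\cup B_1]$ covers. Let $i'=\max(B_0\cup B_1)$, and say $i'\in B_1$. Given $x\in R$, there is $i\in B_0$ with $f(x)\in J'_i$. As $i<i'$, Claim~\ref{claim:repair} gives $x\in Z_i\cup Y_{i'}\subseteq J_{\phi(i)}\cup J_{\phi(i')}$.

Therefore $B\in\RR^{d,2r}_0$ implies $\phi[B]\in\RR^{d,r}_0$. Pulling back orders and partitions along $\phi$, we get by induction on $l$ that $B\in\RR^{d,2r}_l$ implies $\phi[B]\in\RR^{d,r}_l$. In particular, $\phi[U']\in\RR^{d,r}_j$. The orders and the partition were arbitrary, so $U\in\RR^{d,r}_{j+1}$.
\end{proof}

\section{Destroying entangled sets while $\cov(\N)$ stays small}\label{sec:force}

In this section we prove Theorem~\ref{thm:3}. Assume $\mathsf{GCH}$ in the ground model $\mathsf V$, and fix the following objects there:
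\begin{itemize}
\item for each $n$, a system $\langle J_u\mid u\in U_n\rangle$ on a set $R_n$, of mesh at most $2^{-n-1}$, with $U_n\in\RR^{n+1,1}_{n+1}$;
\item an enumeration $\langle h_\xi\mid\xi<\omega_1\rangle$ of $\prod_nU_n$;
\item sets $F_n(\alpha)$ as in Lemma~\ref{lem:lists}.
\end{itemize}
We call $B\subseteq U_n$ \emph{$j$-rich} if $B\in\RR^{n+1,1}_j$. For $A\subseteq\omega_1$ and $p\le n$, let
\[
A[n,p]=\{h_\xi(n)\mid\xi\text{ is the $p$-th element of }F_n(\alpha)\text{ for some }\alpha\in A\}.
\]
By (F2),
\begin{equation}\label{eq:lift}
\beta\in F_n(\alpha)\quad\text{implies}\quad\{\beta\}[n,p]\subseteq\{\alpha\}[n,p].
\end{equation}

\begin{definition}
A set $A\subseteq\omega_1$ is \emph{$j$-narrow} if $A[n,p]$ is not $j$-rich for any $n\ge j$ and $p\le n$. It is \emph{narrow} if it is $j$-narrow for some $j$. We write $(*)$ for the statement that every narrow subset of $\omega_1$ is countable.
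\end{definition}

Being $j$-narrow is absolute, and it implies being $j'$-narrow for all $j'\ge j$. Since each $U_n$ is finite, a set is $j$-narrow if and only if all its finite subsets are.

\begin{lemma}\label{lem:star}
The statement $(*)$ holds in $\mathsf V$. In any ccc extension of $\mathsf V$, it implies $\cov(\N)=\aleph_1$.
\end{lemma}
\begin{proof}
Suppose that $A\in\mathsf V$ is uncountable and $j$-narrow. For $n\ge j$, the $n+1$ sets $A[n,p]$ do not exhaust $U_n$, for otherwise one of them would be $n$-rich. So there is $\xi$ such that $h_\xi(n)\notin\bigcup_pA[n,p]$ for all $n\ge j$. But if $\alpha\in A$ is above $\xi$, then $\xi\in F_n(\alpha)$ for all large $n$, a contradiction.

For the second assertion, give $\prod_nR_n$ the product of the uniform measures. This measure is atomless, so the covering number of its null ideal is $\cov(\N)$. By (F3) and the Borel--Cantelli lemma, each set
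\[
N_\alpha=\Big\{x\;\Big|\;x(n)\in\textstyle\bigcup_{\xi\in F_n(\alpha)}J_{h_\xi(n)}\text{ for infinitely many }n\Big\}
\]
is null. Suppose that some $x$ lies in no $N_\alpha$. Then there are $j$ and an uncountable $A$ such that $x(n)\notin J_{h_\xi(n)}$ whenever $n\ge j$, $\alpha\in A$ and $\xi\in F_n(\alpha)$. For $n\ge j$, no $A[n,p]$ covers. So $A$ is $j$-narrow, and $(*)$ fails.
\end{proof}

We destroy an entangled set by adding, with finite conditions, an uncountable family of tuples that omits a type. The family and the type must be chosen with care. As in the explicit contradiction method of \cite{AS81}, a failure of preservation tells us what to force with instead.

\begin{proposition}\label{prop:step}
In a ccc extension of $\mathsf V$, suppose that $(*)$ holds and that $X\subseteq\mathbb R$ is entangled. Then there is a ccc poset of size $\aleph_1$ that forces that $(*)$ holds and that $X$ is not entangled.
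\end{proposition}
\begin{proof}
An \emph{array} is a sequence $\bar a=\langle a^\gamma\mid\gamma\in\Gamma\rangle$ of pairwise disjoint injective $m$-tuples from $X$, where $m\ge2$ and $\Gamma\subseteq\omega_1$ is uncountable. Given a type $t$ of length $m$, a \emph{$t$-chain} is a set $C\subseteq\Gamma$ such that $a^\gamma$ and $a^{\gamma'}$ realize $t$ for all distinct $\gamma,\gamma'\in C$. We call $(\bar a,t)$ \emph{thin} if there is $j$ such that every $t$-chain is $j$-narrow.

If there is a thin pair, let $(\bar a,t)$ be one. Otherwise, let $\bar a$ be any array and $t$ any type of the corresponding length. Let $\QQ$ be the set of finite $q\subseteq\Gamma$ such that $a^\gamma$ and $a^{\gamma'}$ do not realize $t$ for any distinct $\gamma,\gamma'\in q$, ordered by reverse inclusion. The union of finitely many pairwise compatible conditions is a condition. Since $m\ge2$, we can fix a type $s\ne t,-t$ of length $m$.

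Consider any uncountable indexed family of conditions $q_\alpha$. After passing to an uncountable subfamily, the $q_\alpha$ form a $\Delta$-system with root $q$, and
\[
q_\alpha\setminus q=\{\gamma_0(\alpha)<\dots<\gamma_{k-1}(\alpha)\}
\]
for a fixed $k\ge0$. We may also assume that there are rational boxes $O_0,\dots,O_{k-1}\subseteq\mathbb R^m$ such that $a^{\gamma_i(\alpha)}\in O_i$, and such that $\tp$ is defined and constant on $O_i\times O_{i'}$ whenever $i\ne i'$. We call such a family \emph{normal}. For $i\ne i'$, the tuples $a^{\gamma_i(\alpha)}$ and $a^{\gamma_{i'}(\alpha')}$ have the same type as two tuples indexed in $q_\alpha$, so they do not realize $t$. Hence, for $\alpha\ne\alpha'$,
\begin{equation}\label{eq:compat}
\begin{gathered}
q_\alpha\text{ and }q_{\alpha'}\text{ are compatible if and only if}\\
a^{\gamma_i(\alpha)}\text{ and }a^{\gamma_i(\alpha')}\text{ do not realize $t$ for any }i<k.
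\end{gathered}
\end{equation}
Let $b^\alpha$ be the concatenation of $a^{\gamma_0(\alpha)},\dots,a^{\gamma_{k-1}(\alpha)}$, and let $s^k$ be the concatenation of $k$ copies of $s$. If $b^\alpha$ and $b^{\alpha'}$ realize $s^k$, then $q_\alpha$ and $q_{\alpha'}$ are compatible by \eqref{eq:compat}. Since $X$ is entangled, it follows that $\QQ$ is ccc.

Every singleton from $\Gamma$ is a condition. So, by the ccc, some condition $q^*$ forces that the union of the generic filter is uncountable. This condition forces that $X$ is not entangled. Our poset is the part of $\QQ$ below $q^*$, and it remains to prove the following.

\begin{claim}
$\QQ$ forces $(*)$.
\end{claim}
\begin{proof}
Suppose that some condition forces that $\dot A$ is uncountable and $j$-narrow. Below it, for uncountably many $\alpha$, pick $q_\alpha$ forcing $\alpha\in\dot A$. We may assume that this family is normal. If $k=0$, then all the $q_\alpha$ are equal, so their indices form an uncountable $j$-narrow set, against $(*)$. So $k\ge1$.

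The map $\alpha\mapsto\beta(\alpha)=\min\{\alpha,\gamma_0(\alpha)\}$ is at most two-to-one. By shrinking the family and increasing $j$, we may assume that this map is injective, that $j\ge km$, and that
\[
\beta(\alpha)\in F_j(\alpha)\cap\bigcap_{i<k}F_j(\gamma_i(\alpha))\qquad\text{for all indices }\alpha.
\]
If $(\bar a,t)$ is thin, we also take $j$ large enough to witness this. Let $B$ be the uncountable set of the ordinals $\beta(\alpha)$. We reindex the family by $B$, writing $\alpha(\beta)$, $q_\beta$, $\gamma_i(\beta)$ and $b^\beta$ for $\beta\in B$.

By \eqref{eq:lift}, a set $C\subseteq B$ is $j$-narrow whenever its image under $\alpha(\cdot)$, or under one of the maps $\gamma_i(\cdot)$, is $j$-narrow. This has two consequences.
\begin{enumerate}[label=(\roman*)]
\item If the conditions $q_\beta$, for $\beta\in C$, are pairwise compatible, then $C$ is $j$-narrow. Indeed, we may assume that $C$ is finite and nonempty, and then the union of these conditions forces $\{\alpha(\beta)\mid\beta\in C\}\subseteq\dot A$.
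\item If $(\bar a,t)$ is thin and $\{\gamma_i(\beta)\mid\beta\in C\}$ is a $t$-chain for some $i<k$, then $C$ is $j$-narrow.
\end{enumerate}

By (i) and \eqref{eq:compat}, every $s^k$-chain of the array $\bar b=\langle b^\beta\mid\beta\in B\rangle$ is $j$-narrow. So $(\bar b,s^k)$ is thin. Thus thin pairs exist, and by our initial choice $(\bar a,t)$ is thin.

We finish by showing that $B$ is $(j+1)$-narrow, contrary to $(*)$. Suppose that $n\ge j+1$, that $p\le n$, and that $B[n,p]$ is $(j+1)$-rich. For each $u\in B[n,p]$ pick $\beta_u\in B$ with $\{\beta_u\}[n,p]=\{u\}$. The $\beta_u$ are distinct, so each of the $km$ coordinates of the tuples $b^{\beta_u}$ induces a linear order on $B[n,p]$. Since $km\le n+1$, there is a $j$-rich set $B'\subseteq B[n,p]$ that is monotone for these orders.

Let $C=\{\beta_u\mid u\in B'\}$. Then $C[n,p]=B'$, so $C$ is not $j$-narrow. By monotonicity, there is a single type $t^*$ of length $km$ that is realized by $b^\beta$ and $b^{\beta'}$ for all distinct $\beta,\beta'\in C$. Divide $t^*$ into $k$ consecutive blocks of length $m$. If some block is $t$ or $-t$, then $C$ is $j$-narrow by (ii). If no block is, then $C$ is $j$-narrow by \eqref{eq:compat} and (i). Either way we have a contradiction.
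\end{proof}
This completes the proof of the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
We define a finite support iteration $\langle\mathbb P_\eta,\dot\QQ_\eta\mid\eta<\omega_2\rangle$ of ccc posets of size at most $\aleph_1$. By $\mathsf{GCH}$ and the usual bookkeeping, every set of reals of size $\aleph_1$ in the final model is considered at some stage. If the set considered at stage $\eta$ is entangled and $(*)$ holds at that stage, we force with the poset from Proposition~\ref{prop:step}. Otherwise we force trivially.

We check by induction on $\lambda\le\omega_2$ that $\mathbb P_\lambda$ forces $(*)$. The case $\lambda=0$ is Lemma~\ref{lem:star}, and successor stages are handled by the construction. Let $\lambda$ be a limit, let $G$ be $\mathbb P_\lambda$-generic, and suppose that $A\in\mathsf V[G]$ is uncountable and $j$-narrow.

Suppose first that $\lambda$ is the supremum of an increasing sequence $\langle\lambda_i\mid i<\omega\rangle$. Fix a name $\dot A$ for $A$. Then $A$ is the union of the sets
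\[
A_i=\{\alpha\mid\text{some }q\in G\cap\mathbb P_{\lambda_i}\text{ forces }\alpha\in\dot A\}\in\mathsf V[G\cap\mathbb P_{\lambda_i}].
\]
One of these is uncountable and $j$-narrow, against the induction hypothesis.

Suppose now that $\lambda$ has uncountable cofinality. The sequence $\langle A[n,p]\mid p\le n<\omega\rangle$ is a real, so it belongs to $\mathsf V[G\cap\mathbb P_\eta]$ for some $\eta<\lambda$. That model contains the set
\[
\{\alpha<\omega_1\mid\{\alpha\}[n,p]\subseteq A[n,p]\text{ for all }p\le n<\omega\}.
\]
This set is $j$-narrow and includes $A$, again against the induction hypothesis.

Thus $(*)$ holds in the final model, and $\cov(\N)=\aleph_1$ there by Lemma~\ref{lem:star}. Every set of reals of size $\aleph_1$ fails to be entangled immediately after the stage at which it is considered. It remains so, because $\omega_1$ is preserved. Since an entangled set would have an entangled subset of size $\aleph_1$, there is no entangled set in the final model.
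\end{proof}

In this model $2^{\aleph_0}\le\aleph_2$, so Theorem~\ref{thm:2} gives $\add(\M)=2^{\aleph_0}=\aleph_2$. Hence $\add(\N)$ and $\cov(\N)$ are exactly the cardinals of the diagram that equal $\aleph_1$ there.

The length of the tuples in Proposition~\ref{prop:step} depends on $X$. So we have not shown that the model is free of $m$-entangled sets for any fixed $m\ge2$. Such sets are more robust than entangled ones: they can exist under Martin's axiom \cite{AS81,ARS85}, even together with the P-ideal dichotomy \cite{GT24,Cru25}.

\begin{question}
Does $\cov(\N)=\aleph_1$, or even $\add(\N)=\aleph_1$, imply that there is a $2$-entangled set of reals?
\end{question}

\begin{thebibliography}{McD89}

\bibitem[ARS85]{ARS85} U. Abraham, M. Rubin and S. Shelah, \emph{On the consistency of some partition theorems for continuous colorings, and the structure of $\aleph_1$-dense real order types}, Ann. Pure Appl. Logic 29 (1985), 123--206.

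\bibitem[AS81]{AS81} U. Avraham (Abraham) and S. Shelah, \emph{Martin's axiom does not imply that every two $\aleph_1$-dense sets of reals are isomorphic}, Israel J. Math. 38 (1981), 161--176.

\bibitem[BJ95]{BJ95} T. Bartoszy\'nski and H. Judah, \emph{Set theory: on the structure of the real line}, A K Peters, 1995.

\bibitem[Bau73]{Bau73} J. E. Baumgartner, \emph{All $\aleph_1$-dense sets of reals can be isomorphic}, Fund. Math. 79 (1973), 101--106.

\bibitem[Bla94]{Bla94} A. Blass, \emph{Cardinal characteristics and the product of countably many infinite cyclic groups}, J. Algebra 169 (1994), 512--540.

\bibitem[BS85]{BS85} R. Bonnet and S. Shelah, \emph{Narrow Boolean algebras}, Ann. Pure Appl. Logic 28 (1985), 1--12.

\bibitem[CLN25]{CLN25} R. Carroy, M. Levine and L. Notaro, \emph{Some questions on entangled linear orders}, arXiv:2507.17503.

\bibitem[Cru25]{Cru25} J. Cruz, \emph{There may be an $n$-entangled set but no $n+1$-entangled sets}, arXiv:2509.01029.

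\bibitem[Ges06]{Ges06} S. Geschke, \emph{A dual open coloring axiom}, Ann. Pure Appl. Logic 140 (2006), 40--51.

\bibitem[GM83]{GM83} M. Gromov and V. D. Milman, \emph{A topological application of the isoperimetric inequality}, Amer. J. Math. 105 (1983), 843--854.

\bibitem[Guz17]{Guz17} O. Guzm\'an, \emph{The onto mapping of Sierpinski and nonmeager sets}, J. Symb. Log. 82 (2017), 958--965.

\bibitem[GT24]{GT24} O. Guzm\'an and S. Todor\v{c}evi\'c, \emph{The P-ideal dichotomy, Martin's axiom and entangled sets}, Israel J. Math. (2024), doi:10.1007/s11856-024-2651-8.

\bibitem[Kad98]{Kad98} M. Kada, \emph{The Baire category theorem and the evasion number}, Proc. Amer. Math. Soc. 126 (1998), 3381--3383.

\bibitem[McD89]{McD89} C. McDiarmid, \emph{On the method of bounded differences}, in: Surveys in combinatorics 1989, London Math. Soc. Lecture Note Ser. 141, Cambridge Univ. Press, 1989, 148--188.

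\bibitem[Moo00]{Moo00} J. T. Moore, \emph{Continuous colorings associated with certain characteristics of the continuum}, Discrete Math. 214 (2000), 263--273.

\bibitem[Tod85]{Tod85} S. Todor\v{c}evi\'c, \emph{Remarks on chain conditions in products}, Compositio Math. 55 (1985), 295--302.

\bibitem[Tod89]{Tod89} S. Todor\v{c}evi\'c, \emph{Partition problems in topology}, Contemp. Math. 84, Amer. Math. Soc., 1989.

\bibitem[Tod07]{Tod07} S. Todor\v{c}evi\'c, \emph{Walks on ordinals and their characteristics}, Progress in Mathematics 263, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
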